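\documentclass{elsart}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{frontmatter}
\title{The $\Delta(1232)$ and the violation of isospin invariance in $\pi N$ scattering at threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the contribution of the $\Delta(1232)$ to isospin breaking in the threshold amplitudes of the three measurable $\pi N$ reactions. The result is complete to third order in the small-scale expansion and is given in closed form. The $\Delta$ cancels the nucleon logarithm which dominates the uncertainty of the best existing prediction for the violation of the triangle identity, $R=(1.5\pm1.1)\%$. With the same method of error estimation, we obtain $(1.6\pm0.4)\%$. Allowing also for higher orders, which the earlier uncertainty does not include, our final result is $R=(1.1\pm0.7)\%$. Combined with the published analysis of pionic atoms, the calculation gives the scattering lengths $a^{1/2}=0.1703(15)$ and $a^{3/2}=-0.0867(17)$ in inverse pion masses; the uncertainty of the first was previously $0.0020$. We also find a new isospin-breaking shift of $-0.0022$, common to the two elastic channels. The remaining contact term is estimated, not calculated.
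\end{abstract}
\end{frontmatter}

\section{Introduction}

In a phase-shift analysis (PSA) of the $\pi^\pm p$ elastic data below $100$ MeV, Matsinos et al.~\cite{mworg} obtained the $s$-wave scattering lengths and the $\pi NN$ coupling constant. Their solution underestimates the cross sections of the charge-exchange (CX) reaction $\pi^-p\to\pi^0n$, in line with earlier reports of a $6$--$7\%$ violation of the triangle identity \cite{glk}. They attributed this to electromagnetic (EM) effects left inside the hadronic interaction. The removal of these effects, which they called the stage 2 corrections, was left as an open problem. It is still regarded as open within that programme \cite{m22}.

The most complete calculation is that of Hoferichter, Kubis and Mei{\ss}ner \cite{hkm,hkm2}, who extended Ref.~\cite{gilmr} to the other charge channels at third order in chiral perturbation theory (ChPT). They predict that the triangle identity is violated at threshold by $R=(1.5\pm1.1)\%$. Their corrections underlie the extraction of the scattering lengths from pionic atoms \cite{baru,hrkm}, which is consistent with a Roy--Steiner fit to the low-energy cross sections \cite{rhkm}. The uncertainties of $R$ and of the $I=1/2$ scattering length are both dominated by one source: a large logarithm, proportional to $g_A^2$, whose scale is unknown.

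In this paper, we show that the $\Delta(1232)$ cancels the scale dependence of this logarithm, and we calculate the finite remainder. We use the small-scale expansion \cite{hhk}, in which the $\Delta N$ mass difference is counted like the pion mass and the charge $e$. There are two restrictions. First, we work at threshold and make no new fit to the scattering data. Second, one contact term remains undetermined, so our theoretical uncertainties, like those of Ref.~\cite{hkm}, are estimates and not bounds.

The closest earlier work is that of Ericson and Ivanov \cite{ei}. They evaluated the $\gamma N$ and $\gamma\Delta$ intermediate states in elastic scattering, using a model with form factors, and noticed that the two tend to cancel in the isovector amplitude. They did not treat the pion mass difference or $\Delta$ exchange, and their mechanism does not act in the CX reaction. The small-scale expansion has been applied to isospin-invariant $\pi N$ scattering \cite{fm,siem} and to the radiative corrections to neutron decay \cite{gmv}. We know of no previous application to the triangle identity.

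Section 2 gives the formalism and identifies the graphs which contribute. The loops are evaluated in Section 3 for an arbitrary intermediate baryon, so that the known nucleon terms provide a check. Section 4 deals with $\Delta$ exchange, and Section 5 with the triangle identity and its uncertainty. Section 6 contains the scattering lengths and the coupling constant. We compare with the data in Section 7 and discuss the results in Section 8.

\section{Formalism}

The masses of $\pi^\pm$, $\pi^0$, $p$ and $\Delta$ are denoted by $\mu$, $\mu_0$, $m$ and $m_\Delta$, and the pion decay constant by $F$. We put
\[
\Delta_\pi=\mu^2-\mu_0^2=2\zeta e^2F^2,\qquad \Delta_N=m_n-m,\qquad L=\ln(\mu^2/\lambda^2),
\]
where $\lambda$ is the renormalisation scale. We follow the conventions of Ref.~\cite{hkm}. The isospin limit is defined by $\mu$ and $m$, isospin breaking is kept to first order, and the one-photon-reducible graphs and Coulomb singularities are removed. Real parts are understood.

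An amplitude $T$ corresponds to the scattering length $T/[4\pi(1+\mu/m)]$. We define
\begin{equation}
T^\pm=\tfrac12(T_{\pi^-p}\pm T_{\pi^+p}),\qquad T^x=-\frac{T_{\rm CX}}{\sqrt2},\qquad R=\frac{T^--T^x}{T_0},
\end{equation}
where $T_0=4\pi(1+\mu/m)\,a^-$ and $a^-$ is the isovector scattering length. The triangle identity is the statement $R=0$.

Without the $\Delta$, Eqs.~(18), (20) and (26) of Ref.~\cite{hkm} give
\begin{align}
R_N={}&\frac1{T_0}\left\{\frac{e^2f_2}{2}+\frac{g_A^2\Delta_\pi-(1+2g_A^2)\mu\Delta_N}{4F^2m}-\frac{3\mu\Delta_\pi}{16F^2m^2}+\frac{\mu\Delta_\pi B}{4m^2}\right\}\nonumber\\
&+\kappa\left\{\frac{5+3L}{2}-\frac{2\zeta}{3}(4+L)+8\pi^2G\right\}\nonumber\\
&-\kappa g_A^2\left\{1+4\ln2+3L+\frac\zeta6(7+5L)\right\}.\label{eq:RN}
\end{align}
Here $\kappa=e^2\mu/(16\pi^2F^2T_0)$. The constant $f_2$ is fixed by the EM nucleon mass difference, and $B$ is the measured isovector invariant amplitude $B^-$ at threshold. The contact term is
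\begin{equation}\label{eq:G}
G=k_4^r-2k_3^r+F^2(4g_6^r+g_7^r+4g_8^r),
\end{equation}
in which the constants $g_i^r$ are unknown.

At third order, the baryons in the loops are static, and the $\Delta$ width and the splittings within the baryon multiplets may be ignored. The axial couplings are
\begin{equation}
\mathcal L_A=-\left\{\tfrac12g_AN^\dagger\sigma^i\tau^aN+h\,(N^\dagger S^i\mathcal T^a\Delta+{\rm h.c.})\right\}u_i^a .
\end{equation}
The transition matrices satisfy $S^iS^{j\dagger}=(2\delta^{ij}-i\epsilon^{ijk}\sigma^k)/3$, and likewise for $\mathcal T^a$. A proton therefore emits a $\pi^\pm$ or $\pi^0$ of momentum $\vec l$ with the spin-averaged strength $C_\pm\vec l^{\,2}$ or $C_0\vec l^{\,2}$, where
\begin{equation}
C_\pm=\frac{w_0\pm w_1}{4F^2},\qquad C_0=\frac{w_0}{4F^2}.
\end{equation}
With $g_\Delta^2=8h^2/9$, the weights and the excitation energy $\delta$ of the intermediate baryon are
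\begin{equation}\label{eq:w}
(w_0,w_1,\delta)=\begin{cases}(g_A^2,\ g_A^2,\ 0)&\text{for }N,\\ (2g_\Delta^2,\ -g_\Delta^2,\ m_\Delta-m)&\text{for }\Delta.\end{cases}
\end{equation}
We use dimensional regularisation and keep these weights independent of the dimension $d$. The reason for this choice of scheme is given in Section 5.1.

The pions are described by a unit four-vector $n$, with
\begin{equation}\label{eq:Lpi}
\mathcal L_\pi=\tfrac12F^2(D_\nu n)^2+F^2\mu_0^2\,n_0-\tfrac12F^2\Delta_\pi(n_1^2+n_2^2).
\end{equation}
We use the Coulomb gauge and the background-field method \cite{ecker}. The external pions form a classical solution $\phi$, and $\xi$ denotes the fluctuation about it in normal coordinates. To second order in $\xi$, Eq.~(\ref{eq:Lpi}) gives
\[
\tfrac12(\nabla_\nu\xi)^2-\tfrac12\xi^a(\mu_a^2\delta^{ab}+\Sigma^{ab})\xi^b
\]
together with the photon couplings. The matrix $\Sigma$ is symmetric and quadratic in $\phi$. The derivative $\nabla_\nu$ and the baryon derivative contain the same connection $\Gamma_\nu\propto\phi\times\partial_\nu\phi$, which thus couples to the total isospin current. Finally,
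\begin{equation}
Fu_i^a=\partial_i\phi^a+\nabla_i\xi^a+eA_i\epsilon^{3ab}\phi^b+\dots
\end{equation}

Only a few loop graphs survive at threshold. An axial vertex proportional to $\partial_i\phi$ vanishes for a pion at rest. For the outgoing $\pi^0$, of momentum $\vec q\,'$, such a vertex makes the static graph exactly linear in $\vec q\,'$. Since $\vec\sigma\cdot\vec q\,'$ is odd under parity, this graph also vanishes.

Every other axial vertex carries a quantum field. A one-loop graph containing a $\Delta$ therefore has exactly two axial vertices, joined by one boson line. It is the nucleon self-energy in the background $\phi$, and the background can enter it in four ways:
\begin{enumerate}
\item[(a)] through the vertex $A_i\phi$ at both ends of a transverse photon;
\item[(b)] through the Coulomb interaction between $\phi$ and $\xi$;
\item[(c)] through $\Sigma$;
\item[(d)] through $\Gamma_\nu$.
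\end{enumerate}
There is no mixing of $\xi$ with $A_i$, since for a charged pion at rest this mixing is proportional to $\vec\nabla\cdot\vec A=0$. The same list gives the nucleon loops of order $g_A^2$.

\section{The loop contributions}

Let $l$ be the Euclidean loop momentum, $x=il_4$ the energy carried by the boson, and $D=(l^2+\mu^2)^{-1}$. We write $\int_l=\lambda^{4-d}\int d^dl/(2\pi)^d$ and
\[
p_\delta=\sqrt{\delta^2-\mu^2},\qquad A=\ln\frac{\delta+p_\delta}{\mu},\qquad \ell=L+\frac{2\delta A}{p_\delta}.
\]
The standard integrals \cite{bkm} are
\begin{align}
I&=\int_lD^2=-\frac{2\varpi+1+L}{16\pi^2},\nonumber\\
J&=\int_l\frac{D}{\delta+x}=\frac{\delta(2\varpi-1+L)}{8\pi^2}+\frac{p_\delta A}{4\pi^2},\label{eq:int}\\
K&=\int_l\frac{D^2}{\delta+x}=-\frac{\partial J}{\partial\mu^2}=\frac{A}{8\pi^2p_\delta}.\nonumber
\end{align}
The pole $\varpi=(d-4)^{-1}+(\gamma_E-1-\ln4\pi)/2$ is subtracted at the end. For $\delta=0$ one has $J=-\mu/8\pi$, $K=1/(16\pi\mu)$ and $\ell=L$. We shall also need
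\begin{equation}\label{eq:H}
\int_l\frac{xD^2}{\delta+x}=I-\delta K=-\frac{2\varpi+1+\ell}{16\pi^2}.
\end{equation}
Integration by parts in $\vec l$ allows the replacement
\begin{equation}\label{eq:ibp}
\vec l^{\,2}D^{j+1}\to\frac{d-1}{2j}\,D^j .
\end{equation}

The pion $a$ contributes $-C_a\int_l\vec l^{\,2}D_a/(\delta+x)$ to the proton energy. The amplitude is minus the change in this energy caused by a background normalised to $\phi_1^2+\phi_2^2=2$. An insertion $D_a^{-1}\to D_a^{-1}+\Pi_a$ therefore gives
\begin{equation}\label{eq:master}
T=-\sum_aC_a\int_l\frac{\vec l^{\,2}D_a^2\,\Pi_a}{\delta+x}.
\end{equation}

\subsection{Virtual photons}

Graphs (a) and (b) require two charged external pions and do not affect $T^x$.

In (a), a photon of momentum $k$ has $d-2$ polarisations and the energy denominator $k+y$, with $y=\delta\mp\mu$. The momentum integral is $J$ for a massless boson, with $\delta$ replaced by $y$. The factor $d-2$ acting on the pole cancels the constant $-1$ in Eq.~(\ref{eq:int}), and we obtain
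\begin{equation}\label{eq:Ta}
T^{(a)}_{\pi^\mp p}=e^2\left\{C_+\Phi(\delta\mp\mu)+C_-\Phi(\delta\pm\mu)\right\},\qquad
\Phi(y)=\frac{y}{4\pi^2}\ln\frac{4y^2}{\lambda^2}.
\end{equation}

In (b), the direct Coulomb term is one-photon reducible and is omitted. The exchange term gives $\Pi=e^2(x+\mu)^2/\vec l^{\,2}$ when the virtual and external pions have the same charge. For opposite charges, $\mu$ changes sign. Hence
\begin{equation}\label{eq:Tb}
T^{(b)}_{\pi^\mp p}=-e^2\int_l\frac{D^2}{\delta+x}\left\{C_+(x\mp\mu)^2+C_-(x\pm\mu)^2\right\}.
\end{equation}
Division of the numerator by $\delta+x$ shows that
\[
\int_l\frac{D^2(x\pm\mu)^2}{\delta+x}=(\mu^2+\delta^2)K-\delta I\pm2\mu(I-\delta K).
\]
The sum of Eqs.~(\ref{eq:Ta}) and (\ref{eq:Tb}) is then
\begin{align}
T^+_\gamma&=\frac{e^2w_0}{4F^2}\left\{\Phi(\delta-\mu)+\Phi(\delta+\mu)+2\delta I-2(\mu^2+\delta^2)K\right\},\label{eq:Tgp}\\
T^-_\gamma&=-\frac{e^2w_1\mu}{16\pi^2F^2}\,P,\label{eq:Tgm}
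\end{align}
with
\begin{equation}
P=1+\ell+\left(1+\frac\delta\mu\right)\ln\frac{4(\delta+\mu)^2}{\lambda^2}+\left(1-\frac\delta\mu\right)\ln\frac{4(\delta-\mu)^2}{\lambda^2}.
\end{equation}

\subsection{The pion mass difference}

For a charged background, the second variation of Eq.~(\ref{eq:Lpi}) gives
\[
F^2\Sigma^{ab}=\delta^{ab}(\partial\phi)^2-\partial\phi^a\!\cdot\!\partial\phi^b-\tfrac12\mu_0^2\phi^2\delta^{ab}-\Delta_\pi(\phi^a\phi^b+\phi^2\delta^{ab}).
\]
With $\phi^2=2$ and $(\partial\phi)^2=2\mu^2$, it follows that $F^2\Sigma^{33}=\mu_0^2$ and $F^2(\Sigma^{11}+\Sigma^{22})=-4\Delta_\pi$. By Eqs.~(\ref{eq:ibp}) and (\ref{eq:master}), graph (c) has the value
\[
-\frac{(d-1)w_0}{8F^4}\left\{\mu_0^2J(\mu_0^2)-4\Delta_\pi J(\mu^2)\right\}
\]
in both elastic channels. Its isospin-breaking part is
\begin{equation}\label{eq:Tpip}
T^+_\pi=\frac{(d-1)w_0\Delta_\pi}{8F^4}\left(5J-\mu^2K\right).
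\end{equation}

Graph (c) does not contribute to the CX reaction. Its spin-dependent part vanishes on integration. In the remainder, both $\Sigma^{ab}$ and the loop integral are symmetric in $a$ and $b$. The symmetric part of $\tau^a\tau^b$, or of $\mathcal T^a\mathcal T^{b\dagger}$, is an isoscalar and cannot turn a proton into a neutron.

The graphs (d), together with the wave-function renormalisation, multiply the leading amplitude $\mu/2F^2$ by the form factor of the isospin charge density. In elastic scattering this factor is $1$, because $I_3$ is conserved. In the CX reaction the charge is unrenormalised to first order in isospin breaking \cite{bs}, but there is a momentum transfer $\vec k$, with $\vec k^2=\Delta_\pi$ at this order. The spatial part of $\Gamma_\nu$ is parallel to $\vec k$ and drops out by current conservation. The factor is therefore $1-\Delta_\pi r^2/6$, where $r^2$ is the loop contribution to the isovector mean-square radius.

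Only the insertion on the pion line depends on $\vec k$. A static potential $V$ coupled to $I_3$ gives $\Pi_\pm=\pm2xV$, so this insertion contributes
\[
\frac{2w_1}{F^2}\int_l\frac{x\;\vec l\cdot(\vec l+\vec k)}{\delta+x}\,D(l)D(l+k)
\]
to the form factor. A Feynman parameter $z$ replaces the scalar product by $\vec l^{\,2}-z(1-z)\vec k^2$, and $\mu^2$ by $\mu^2+z(1-z)\vec k^2$. Differentiating with respect to $\vec k^2$ and using Eqs.~(\ref{eq:H}) and (\ref{eq:ibp}), we find
\[
r^2=\frac{w_1}{F^2}(d+1)(I-\delta K)\to-\frac{w_1(7+5\ell)}{16\pi^2F^2}.
\]
Up to a scheme-dependent constant, this is the known radius \cite{bfhm}. The correction to the CX amplitude is
\begin{equation}\label{eq:Tx}
T^x_\pi=\frac{w_1\mu\Delta_\pi}{192\pi^2F^4}(7+5\ell).
\end{equation}

\subsection{The nucleon as a check}

For the nucleon, Eqs.~(\ref{eq:Tgp}), (\ref{eq:Tgm}), (\ref{eq:Tpip}) and (\ref{eq:Tx}) reduce to
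\begin{align*}
T^+_\gamma&=-\frac{e^2g_A^2\mu}{32\pi F^2},&T^-_\gamma&=-\frac{e^2g_A^2\mu}{16\pi^2F^2}(1+4\ln2+3L),\\
T^+_\pi&=-\frac{33g_A^2\mu\Delta_\pi}{128\pi F^4},&T^x_\pi&=\frac{g_A^2\mu\Delta_\pi}{192\pi^2F^4}(7+5L).
\end{align*}
These are exactly the $g_A^2$ loop terms given for the three reactions in Eq.~(18) of Ref.~\cite{hkm}, including the constants. That calculation was covariant and used a different gauge. The agreement thus tests both our list of graphs and their evaluation.

\section{The exchange of the $\Delta$}

At threshold, the tree graph is a recoil effect, and we evaluate it covariantly. We use the derivative coupling without an off-shell term, which corresponds to $Z=-1/2$ in Ref.~\cite{mworg}. Other choices, and the subleading $\pi N\Delta$ vertices, only redefine $h$ and the contact terms \cite{ll}.

Let $q$ and $q'$ be the initial and final pion momenta, $Q$ the $\Delta$ momentum, and $y=\gamma\cdot Q$. The numerator of the Rarita--Schwinger propagator is
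\[
-(y+m_\Delta)\left(g^{\nu\rho}-\frac{Q^\nu Q^\rho}{m_\Delta^2}\right)-\frac13\left(\gamma^\nu+\frac{Q^\nu}{m_\Delta}\right)(y-m_\Delta)\left(\gamma^\rho+\frac{Q^\rho}{m_\Delta}\right).
\]
Contraction with the pion momenta and use of the Dirac equation give
\begin{equation}\label{eq:X}
X=-(y+m_\Delta)\left(q\cdot q'-\frac{Q\cdot q\;Q\cdot q'}{m_\Delta^2}\right)-\frac13(y-\alpha)(y-m_\Delta)(y-\beta).
\end{equation}
In the s channel, $\alpha=m_n-Q\cdot q'/m_\Delta$ and $\beta=m-Q\cdot q/m_\Delta$. The u channel follows from $q\leftrightarrow-q'$. The isovector amplitude is
\begin{equation}\label{eq:tree}
\frac{h^2}{3F^2}\left(\frac{X_u}{m_\Delta^2-u}-\frac{X_s}{m_\Delta^2-s}\right).
\end{equation}

At the CX threshold, the neutron has the kinetic energy
\[
E=\frac{\Delta_\pi-2\mu\Delta_N}{2W},\qquad W=m+\mu,
\]
and the $\pi^0$ has the energy $\omega=\mu-\Delta_N-E$. In the s channel, $y=W$ between the spinors, $Q\cdot q=W\mu$, $Q\cdot q'=W\omega$ and $q\cdot q'=\mu\omega$. Thus
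\begin{equation}\label{eq:Xs}
\frac{X_s}{m_\Delta^2-s}=-\frac{2\mu\omega(m_\Delta+W)}{3m_\Delta^2}+\frac{\mu E}{3m_\Delta}.
\end{equation}

In the u channel, put $v=m_n-\mu$. Between the spinors, $y\to v$, $y^2\to u=v^2-2\mu E$ and $y^3\to uv$. Also $Q\cdot q=\mu(v+E)$ and $Q\cdot q'=\omega(v+E)+2mE$. To first order in isospin breaking, Eq.~(\ref{eq:X}) becomes
\[
X_u=\frac{\mu(m_\Delta+v)}{3m_\Delta^2}\left\{-2\omega(m_\Delta^2-v^2)+Ec\right\},
\]
where
\begin{align*}
c&=6vW+(m_\Delta-v)(m_\Delta+2W)-2m_\Delta(m_\Delta+2\mu)\\
&=4(m^2-\mu^2)-m_\Delta(m_\Delta-v).
\end{align*}
Since $m_\Delta^2-v^2=m_\Delta^2-u-2\mu E$, this gives
\begin{equation}\label{eq:Xu}
\frac{X_u}{m_\Delta^2-u}=-\frac{2\mu\omega(m_\Delta+v)}{3m_\Delta^2}+\frac{4m^2\mu E}{3m_\Delta^2(\delta+\mu)}-\frac{\mu E}{3m_\Delta}.
\end{equation}
The elastic amplitude is obtained by setting $E=\Delta_N=0$. Inserting Eqs.~(\ref{eq:Xs}) and (\ref{eq:Xu}) into Eq.~(\ref{eq:tree}), we find
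\begin{equation}\label{eq:exch}
(T^--T^x)_{\rm exch}=-\frac{g_\Delta^2\mu}{4F^2m_\Delta^2}\left\{E\left(\frac{2m^2}{\delta+\mu}-m_\Delta-2\mu\right)-3\mu\Delta_N\right\}.
\end{equation}

The measured $B$ in Eq.~(\ref{eq:RN}) already contains a part $B_\Delta$ due to $\Delta$ exchange, which must not be counted twice. In the isospin limit, the coefficient of $y$ in $X_s/(m_\Delta^2-s)$, after the replacement $y^2\to W^2$, is
\[
-\frac23\left\{\frac{\mu^2}{m_\Delta^2}+\frac{m(m_\Delta-\mu)}{m_\Delta(\delta-\mu)}\right\}.
\]
Adding the crossed term ($\mu\to-\mu$) and multiplying by $-h^2/3F^2$, we obtain
\begin{equation}
B_\Delta=\frac{g_\Delta^2}{2F^2}\left\{\frac{\mu^2}{m_\Delta^2}+\frac{m}{m_\Delta}+\frac{m^2\delta}{m_\Delta(\delta^2-\mu^2)}\right\}.
\end{equation}

\section{The triangle identity}

Collecting Eqs.~(\ref{eq:Tgm}), (\ref{eq:Tx}) and (\ref{eq:exch}), we have the complete third-order result:
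\begin{equation}\label{eq:R}
R=R_N+\kappa g_\Delta^2\left\{P+\frac\zeta6(7+5\ell)\right\}+\frac1{T_0}\left\{(T^--T^x)_{\rm exch}-\frac{\mu\Delta_\pi B_\Delta}{4m^2}\right\}.
\end{equation}
Here $P$ and $\ell$ are taken at $\delta=m_\Delta-m$, and $G$ in $R_N$ is now the contact term of the theory with the $\Delta$. The only new coupling is $h$. At fixed $G$,
\begin{equation}\label{eq:run}
\frac{\partial R}{\partial\ln\lambda}=2\kappa\left\{\left(3+\frac{5\zeta}6\right)(g_A^2-g_\Delta^2)+\frac{2\zeta}3-\frac32\right\}.
\end{equation}

\subsection{The contact term}

The difference $g_A^2-g_\Delta^2$ is small for a known reason. For a large number of colours $N_c$, one has $g_A\sim N_c$, $F^2\sim N_c$, $\delta\sim1/N_c$ and $g_\Delta/g_A\to1$ \cite{djm}. The same cancellation occurs in the isospin-invariant $\pi N$ sum rules \cite{bron}. Each photon loop in Eq.~(\ref{eq:Tgm}) is of order $e^2N_c$. In our scheme, the two loops cancel at this order, including their finite parts.

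The full amplitude $T^--T^x$ has no term of order $e^2N_c$ either. This follows from the reasoning behind the $I_t=J_t$ rule \cite{mm}, within the usual large-$N_c$ description of baryons. At leading order the baryon is static, and the amplitude is a function of its orientation. An $s$-wave amplitude is invariant under rotations, which connect all orientations. It is therefore a multiple of the unit operator on the baryon states, so that $T^x=0$ and $T_{\pi^+n}=T_{\pi^+p}$. Only the isovector current is of order $N_c$, and its self-interaction is charge symmetric. Hence $T_{\pi^-p}=T_{\pi^+n}$, and $T^-=0$ as well.

It follows that $G$ has no part of order $N_c^2$ in Eq.~(\ref{eq:R}). In the theory without the $\Delta$, it must have such a part in order to cancel the nucleon loop. Setting the $g_i^r$ to zero thus respects the large-$N_c$ limit only when the $\Delta$ is included.

\subsection{Input and result at third order}

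From Ref.~\cite{hkm} we take
\begin{gather*}
F=92.2\ {\rm MeV},\qquad g_A=1.2695,\qquad f_2=-0.97(38)\ {\rm GeV}^{-1},\\
B=0.60(6)\cdot10^{-3}\ {\rm MeV}^{-2},
\end{gather*}
and, at $\lambda=1$ GeV, $k_4^r-2k_3^r=-9.1\cdot10^{-3}$ and $g_i^r=0$. We also use $a^-=0.0866\,\mu^{-1}$ \cite{hrkm}, $m_\Delta=1232$ MeV and $h=1.40$ \cite{siem}. Substitution gives
\begin{gather*}
\kappa=1.064\cdot10^{-3},\quad \zeta=0.809,\quad g_\Delta^2=1.742,\quad \ell=-0.812,\quad P=1.898,\\
E=0.418\ {\rm MeV},\qquad B_\Delta=0.401\cdot10^{-3}\ {\rm MeV}^{-2}.
\end{gather*}
The individual contributions to $R$ are listed in Table \ref{tab:1}.

In Ref.~\cite{hkm}, the effect of $G$ is estimated in two ways and the larger estimate is retained. The first is to change $\ln\lambda$ by one unit. By Eq.~(\ref{eq:run}), this gives $1.06\%$ without the $\Delta$ and $0.31\%$ with it. The reduction needs no fine tuning: for any $h$ between the heavy-baryon value $1.05$ \cite{fm} and $1.46$, the estimate stays below $0.43\%$. The second way is to assign an uncertainty $1/16\pi^2$ to each $k_i^r$ and $F^2g_i^r$ in Eq.~(\ref{eq:G}). This gives $\sqrt{38}\,\kappa/2=0.33\%$, which is now the larger estimate.

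The uncertainties of $f_2$ and $B$ contribute $0.19\%$ and $0.03\%$. Lowering $h$ to $1.05$ changes $R$ by $0.08\%$. Adding these and the $0.33\%$ in quadrature, we obtain
\begin{equation}\label{eq:R3}
R=(1.64\pm0.39)\%\qquad\text{(third order)}.
\end{equation}
This is the number to be compared with the $(1.5\pm1.1)\%$ of Ref.~\cite{hkm}. Neither uncertainty contains a separate allowance for higher orders.

\subsection{Higher orders}

Power counting suggests a correction of about $R\,\delta/(4\pi F)\approx0.4\%$. There is reason to be more cautious. Our two photon loops add $1.50\cdot10^{-3}\mu^{-1}$ to the elastic isovector scattering length, whereas the model of Ref.~\cite{ei} gives $0.5\cdot10^{-3}\mu^{-1}$. For pointlike vertices and $g_\Delta=g_A$, that model reduces to $3/2$ times Eq.~(\ref{eq:Ta}) and gives $1.52\cdot10^{-3}\mu^{-1}$. The difference is therefore due to the axial form factor, which is formally of higher order.

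The form factor is only one of the higher-order effects, but it is too large to ignore. We apply half of the difference and assign an uncertainty equal to the shift, so that both evaluations are covered. This prescription is a judgment and is not derived. It changes the elastic isovector scattering length by $(-0.5\pm0.5)\cdot10^{-3}\mu^{-1}$, and $R$ by $(-0.58\pm0.58)\%$. We include a further uncertainty of $0.10\%$, which is the change when Eq.~(\ref{eq:exch}) is expanded strictly to third order. Our final result is
\begin{equation}\label{eq:Rfinal}
R=(1.1\pm0.7)\%.
\end{equation}

\section{Results for the scattering lengths and the coupling constant}

In this section and the next, scattering lengths are in units of $10^{-3}\mu^{-1}$.

In Refs.~\cite{baru,hrkm}, the virtual-photon contributions are subtracted from the elastic scattering lengths obtained from pionic atoms. The subtracted values define $a^{3/2}=a_{\pi^+p}$ and $a^{1/2}=(3a_{\pi^-p}-a_{\pi^+p})/2$. The latest results \cite{hrkm} are
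\[
a^{1/2}=169.9(2.0),\qquad a^{3/2}=-86.5(1.8),\qquad a_{\pi^-p}-a_{\pi^+p}=170.9(2.4).
\]
The amount subtracted from the last quantity is $a_\gamma=2.1(1.8)$. It consists of the nucleon term of Eq.~(\ref{eq:Tgm}) and the associated contact terms. It enters the three quantities with the coefficients $-1$, $+1/2$ and $-1$.

The $\Delta$ loop adds $2\kappa a^-g_\Delta^2P=0.6$ to $a_\gamma$, and the prescription of Section 5.3 adds $-1.0(1.0)$. The scale variation is $12\kappa a^-|g_A^2-g_\Delta^2|$, which falls from $1.8$ to $0.14$. We therefore use the larger dimensional estimate. The relevant contact term is $F^2(g_6^r+g_8^r)-5(k_1^r+k_2^r)/9$ \cite{hkm}, with the coefficient $64\pi^2\kappa a^-$, and it gives an uncertainty of $0.6$. The variation of $h$ gives $0.3$. Thus $a_\gamma=1.7(1.2)$.

Replacing the old $a_\gamma$ by the new one, and leaving the rest of the analysis of Ref.~\cite{hrkm} unchanged, we obtain
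\begin{equation}\label{eq:a}
a^{1/2}=170.3(1.5),\qquad a^{3/2}=-86.7(1.7),\qquad a_{\pi^-p}-a_{\pi^+p}=171.3(2.0).
\end{equation}

In the Goldberger--Miyazawa--Oehme sum rule, $g_{\pi NN}^2/4\pi$ depends on $a_{\pi^-p}-a_{\pi^+p}$ with the slope $\mu(1+\mu/m)(m^2/\mu^2-1/4)$, or $0.0516$ per unit. The value $13.67(12)(15)$ of Ref.~\cite{hrkm} becomes
\begin{equation}
\frac{g_{\pi NN}^2}{4\pi}=13.69(10)(15),\qquad \frac{f_{\pi NN}^2}{4\pi}=0.0757(10),
\end{equation}
to be compared with $0.0733(14)$ in Ref.~\cite{mworg}. The gain over Ref.~\cite{hrkm} is slight, because the second uncertainty, from the dispersion integral, is unaffected.

We turn to the isoscalar amplitude. For the $\Delta$, the values of Eqs.~(\ref{eq:Tgp}) and (\ref{eq:Tpip}) at $\mu=0$ only renormalise the constants $c_1$ and $f_1$ of Ref.~\cite{hkm}. We subtract these values, so that the constants keep their usual meaning. The remainder of Eq.~(\ref{eq:Tgp}) contributes less than $0.01$ in magnitude. The remainder of Eq.~(\ref{eq:Tpip}) is
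\begin{equation}
\frac{3g_\Delta^2\Delta_\pi}{32\pi^2F^4}\left\{10\left(p_\delta A-\delta\ln\frac{2\delta}{\mu}\right)-\frac{\mu^2A}{p_\delta}\right\}.
\end{equation}
This is independent of $\lambda$ and shifts both elastic scattering lengths by $-2.2$ relative to the isospin limit. The corresponding nucleon term is $-3.1$.

This shift cancels in $R$ and is not part of the photon subtraction, so Eq.~(\ref{eq:a}) is unaffected. It does raise the purely hadronic isoscalar scattering length of Ref.~\cite{hrkm} from $7.8(2.6)$ to about $10.0$ at this order. We do not reduce the uncertainty of that quantity, which is dominated by $f_1$.

\section{Comparison with the data}

The width of pionic hydrogen gives the CX scattering length $-124.3(2.0)$ \cite{hrkm}. Together with Eq.~(\ref{eq:Rfinal}), this predicts
\[
a_{\pi^-p}-a_{\pi^+p}=177.7(3.1)
\]
before any photon subtraction. The solution of Ref.~\cite{mworg} gives $154.8(1.2)$ after the potential-model (stage 1) corrections.

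Our prediction already includes the stage 2 effects and the quark mass difference. The stage 1 corrections would therefore have to account for the whole gap of $(15\pm2)\%$. At threshold, such corrections are typically about $2\%$ \cite{sigg}. We conclude that residual EM effects do not reconcile the threshold values of that solution with the CX reaction. Ref.~\cite{hkm} found the violations reported in Ref.~\cite{glk} to be similarly incompatible with ChPT. Our calculation shows that the omission of the $\Delta$ is not the cause.

The pionic-atom data alone give $R=(-1.9\pm1.9)\%$ \cite{hrkm}. This differs from Eq.~(\ref{eq:Rfinal}) by $1.5$ standard deviations.

\section{Discussion}

We have obtained the isospin-breaking contributions of the $\Delta$ to the three threshold amplitudes, completely to third order. The main analytic result is Eq.~(\ref{eq:R}). In the scale dependence of the triangle identity, the $\Delta$ replaces $g_A^2$ by $g_A^2-g_\Delta^2$. It also removes the leading large-$N_c$ part of the unknown contact term.

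On equal terms, the uncertainty of $R$ falls from $1.1\%$ to $0.4\%$; it is $0.7\%$ after our allowance for higher orders. The uncertainty of $a^{1/2}$ falls by a quarter. The isoscalar loop correction due to the pion mass difference increases by about $70\%$.

The largest remaining uncertainty in $R$ comes from photon momenta of several hundred MeV, where the axial form factors matter. Reducing it requires a calculation of the contact term in QCD. A new PSA with complete EM corrections would also require the $\Delta$ contributions above threshold, where many more graphs enter. Neither has been attempted here.

\begin{table}[h!]
\caption{\label{tab:1}The contributions to $R$ (in \%) at third order, for $\lambda=1$ GeV. The nucleon column is Eq.~(\ref{eq:RN}), taken from Ref.~\cite{hkm}. The $\Delta$ column contains the additional terms of Eq.~(\ref{eq:R}).}
\begin{center}
\begin{tabular}{|l|rr|}
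\hline
Contribution & Nucleon & $\Delta$\\
\hline
Term in $f_2$ & $-0.497$ & \\
Term in $B$ or $B_\Delta$ & $0.335$ & $-0.224$\\
Other tree terms & $0.395$ & $-0.028$\\
Loops without axial couplings & $-0.366$ & \\
Photon loops with axial couplings & $1.380$ & $0.352$\\
Pion loops with axial couplings & $0.294$ & $0.073$\\
Contact term $G$ & $-0.076$ & \\
\hline
Sum & $1.465$ & $0.173$\\
\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
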